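\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\A}{\mathcal A}
\newcommand{\Ra}{\Rightarrow}

\newtheorem{mainth}{Theorem}
\newtheorem{maincor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The coarse classification and recognition of abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
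We classify abelian groups of arbitrary cardinality up to coarse equivalence, and determine which countable groups are coarsely equivalent to, or coarsely embed into, abelian groups. A countable group is coarsely equivalent to an abelian group if and only if it is an increasing union of finitely generated abelian-by-finite commensurated subgroups; the equivalence can then be chosen bijective. It coarsely embeds into an abelian group if and only if it is an increasing union of finitely generated commensurated subgroups, each of polynomial growth in the ambient group. These results extend the classification theorem of Banakh, Higes and Zarichnyi and solve the problems posed in their paper.
\end{abstract}

\maketitle

\section*{Introduction and main results}

Every group has a canonical large scale geometry whose bounded sets are the finite sets. For a countable group it is the geometry of any proper left-invariant metric \cite{Smith}, but it can be described without a metric. A map $f:G\to H$ between groups is \emph{bornologous} if the set $\{f(x)^{-1}f(xs):x\in G\}$ is finite for every $s\in G$. A bornologous map $f$ is a \emph{coarse embedding} if the set $\{x^{-1}y:f(x)^{-1}f(y)\in D\}$ is finite for every finite $D\subset H$. It is a \emph{coarse equivalence} if there is a bornologous map $g:H\to G$ such that $x^{-1}g(f(x))$ and $y^{-1}f(g(y))$ take only finitely many values.

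Banakh, Higes and Zarichnyi \cite[Theorem 1]{BHZ}, following \cite{Higes}, proved that two countable abelian groups are coarsely equivalent exactly when they have the same torsion-free rank and are both finitely generated or both not. They extended this to countable locally finite-by-abelian groups. Banakh, Cencelj, Repov\v s and Zarichnyi \cite{BCRZ} later classified the same groups up to bijective coarse equivalence. To our knowledge these are the most general classifications available in this direction.

Our first theorem removes the countability assumption. For an abelian group $A$ let $r_0(A)=\dim_\IQ(A\otimes\IQ)$ be its torsion-free rank, and let $T_p(A)$ be the $p$-primary component of its torsion subgroup. Put
$$\tau_p(A)=\max\{|T_p(A)|,\,r_0(A),\,\aleph_0\}.$$

\begin{mainth}\label{t1}
Abelian groups $A,B$ of arbitrary cardinality are coarsely equivalent if and only if the following three conditions hold:
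\begin{enumerate}
\item $r_0(A)=r_0(B)$;
\item $\tau_p(A)=\tau_p(B)$ for every prime $p$;
\item $A$ is finitely generated if and only if $B$ is.
\end{enumerate}
\end{mainth}

Condition (2) is vacuous for countable groups, but not in general: the direct sums of $\aleph_1$ copies of $\IZ/2\IZ$ and of $\IZ/3\IZ$ are not coarsely equivalent. The picture is different if all countable sets are declared bounded, since then any two abelian groups of the same uncountable cardinality become equivalent \cite{PS}. See \cite{DZ} for other coarse structures on abelian groups.

Next we drop commutativity. Problem 1 of \cite{BHZ} asks which countable groups are coarsely equivalent to abelian groups. That paper shows that it suffices to be abelian-by-finite or locally finite-by-abelian, and that it is necessary to be locally nilpotent-by-finite. Under an additional hypothesis of undistortedness it improves the last condition to ``locally abelian-by-finite''. We give a complete answer. As in \cite{BHZ}, a subgroup $H\subset G$ is called \emph{quasi-normal} if it is commensurated, that is, $H\cap xHx^{-1}$ has finite index in $H$ for every $x\in G$. By $C(g)$ we denote the centralizer of $g$.

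\begin{mainth}\label{t2}
The following properties of a countable group $G$ are equivalent:
\begin{enumerate}
\item $G$ is coarsely equivalent to an abelian group;
\item $G$ is bijectively coarsely equivalent to an abelian group;
\item each finite subset of $G$ lies in a finitely generated abelian-by-finite quasi-normal subgroup;
\item $G$ is locally abelian-by-finite, and for every $g\in G$ the subgroup $\bigcup_{n\in\IN}C(g^n)$ has finite index in $G$.
\end{enumerate}
\end{mainth}

For a countable group $G$ let $r_0(G)\le\aleph_0$ be the supremum of the ranks of its free abelian subgroups. The classification of \cite{BHZ} now extends to the whole coarse closure of the class of countable abelian groups.

\begin{maincor}\label{c1}
Let $G$ be a countable group with the properties listed in Theorem~\ref{t2}. An arbitrary countable group $H$ is coarsely equivalent to $G$ if and only if $H$ has these properties, $r_0(H)=r_0(G)$, and the two groups are both finitely generated or both not.
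\end{maincor}

By Theorem~\ref{t2}(2), the bijective classification of \cite{BCRZ} can be applied to these groups as well.

For coarse embeddings into abelian groups, \cite{BHZ} proves that it is necessary to be locally nilpotent-by-finite, and that this is sufficient for finitely generated groups. To state the general criterion, say that a subgroup $H$ has \emph{polynomial growth in $G$} if there is $d\in\IN$ such that $|H\cap S^n|=O(n^d)$ for every finite $S\subset G$. The exponent $d$ must not depend on $S$. For a locally nilpotent-by-finite group $G$, let $\Lie(G)$ be the union of the rational Malcev Lie algebras of its finitely generated subgroups (see Section~\ref{s3}). Let $\gamma_i\Lie(G)$ be its lower central series.

\begin{mainth}\label{t3}
The following properties of a countable group $G$ are equivalent:
\begin{enumerate}
\item $G$ coarsely embeds into an abelian group;
\item each finite subset of $G$ lies in a finitely generated quasi-normal subgroup of polynomial growth in $G$;
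\item $G$ is locally nilpotent-by-finite, $\Lie(G)$ is a union of finite-dimensional $\Ad(G)$-invariant subspaces, and $\bigcap_i\gamma_i\Lie(G)=0$.
\end{enumerate}
\end{mainth}

For instance, the Heisenberg group of infinite rank embeds, while the free nilpotent group of class two and infinite rank does not. In finite dimension both criteria simplify. The ``only if'' parts of the next corollary are in \cite{BHZ}, and the ``if'' parts were left open there.

\begin{maincor}\label{c2}
A countable group of finite asymptotic dimension is coarsely equivalent to an abelian group if and only if it is locally abelian-by-finite. It coarsely embeds into an abelian group if and only if it is locally nilpotent-by-finite.
\end{maincor}

Theorems~\ref{t1}, \ref{t2} and \ref{t3} are proved in Sections~\ref{s2}, \ref{s6} and \ref{s8}, respectively. In Section~\ref{s9} we use them to answer all the questions listed in the last section of \cite{BHZ}.

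\subsection*{Standard notations and conventions}
We put $\IN=\{1,2,\dots\}$ and $\IZ_m=\IZ/m\IZ$. The direct sum of $\kappa$ copies of $A$ is denoted by $A^{(\kappa)}$. We write $G\sim H$ if there is a coarse equivalence $G\to H$, and $G\approx H$ if there is a bijective one. The space $\IR^k$ carries the max-norm. Finitely generated groups carry left-invariant word metrics; $|g|$ is the word length and $B_r$ is the closed $r$-ball around the unit. References to \cite{BHZ} follow its arXiv version.

We use the following elementary facts freely. Coarse equivalences are coarse embeddings, and they preserve countability and finite generation. A bijective coarse embedding is a coarse equivalence. If $H$ is a quasi-normal subgroup and $E,E'$ are finite sets, then $EHE'$ is covered by finitely many left cosets of $H$.

\section{A factorization lemma}\label{s1}

In this section we assemble coarse embeddings from maps attached to the steps of a chain of subgroups. This takes the place of the factorization theorems of \cite{BHZ}, which use sections instead.

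Let $H\subset K$ be subgroups of a group $G$, and let $A$ be an abelian group. A map $F:G\to A$ with $F(1)=0$ is a \emph{coordinate} for the pair $(H,K)$ if
\begin{itemize}
\item[(C1)] $F$ is bornologous and $F(xh)=F(x)$ for all $x\in G$, $h\in H$;
\item[(C2)] $F(xk)\ne F(x)$ for all $x\in G$, $k\in K\setminus H$;
\item[(C3)] for every finite $D\subset A$ the set of all $k\in K$ such that $F(xk)-F(x)\in D$ for some $x\in G$ is covered by finitely many left cosets of $H$.
\end{itemize}
A coordinate is \emph{full} if $F(xK)=A$ for every $x\in G$. The condition $F(1)=0$ can always be achieved by subtracting a constant.

\begin{lemma}\label{l:fact}
Let $G$ be the union of a chain of subgroups $\{1\}=G_0\subset G_1\subset\cdots$, and let $F_n:G\to A_n$ be a coordinate for $(G_{n-1},G_n)$, $n\in\IN$. Then $F=(F_n)$ is an injective coarse embedding of $G$ into $\bigoplus_nA_n$. If all $F_n$ are full, then $F$ is a bijective coarse equivalence.
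\end{lemma}

\begin{proof}
If $s\in G_m$, then $F_n(xs)=F_n(x)$ for all $n>m$. Hence $F(s)$ has finite support and $F$ is bornologous. If $s\in G_n\setminus G_{n-1}$, then $F_n(xs)\neq F_n(x)$. So $F$ is injective, and $F(xs)-F(x)\in A_1\oplus\dots\oplus A_m$ forces $s\in G_m$.

We show by induction on $m$ that, for a finite set $D\subset A_1\oplus\dots\oplus A_m$, only finitely many $s$ satisfy $F(xs)-F(x)\in D$ for some $x$. For $m=0$ this is injectivity. For $m>0$, condition (C3) gives $s=eh$, where $h\in G_{m-1}$ and $e$ belongs to a finite set depending only on $D$. Since $F$ is bornologous, $F(xeh)-F(xe)$ belongs to a finite subset of $A_1\oplus\dots\oplus A_{m-1}$ depending only on $D$. By induction there are finitely many possibilities for $h$. Thus $F$ is a coarse embedding.

Suppose that the coordinates are full, and let $a=(a_1,\dots,a_m,0,\dots)$. Choose $x_m\in G_m$ with $F_m(x_m)=a_m$, then $x_{m-1}\in x_mG_{m-1}$ with $F_{m-1}(x_{m-1})=a_{m-1}$, and so on. Then $F(x_1)=a$.
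\end{proof}

\section{The proof of Classification Theorem~\ref{t1}}\label{s2}

We first reduce every abelian group to a direct sum of cyclic groups.

\begin{lemma}\label{l:retr}
Let $C$ be a subgroup of an abelian group $A$, and assume that $C$ is a direct sum of cyclic groups. Then there is a bornologous map $\rho:A\to C$ with $\rho(x+c)=\rho(x)+c$ for all $x\in A$, $c\in C$.
\end{lemma}

\begin{proof}
Write $C=\bigoplus_i\IZ/m_i\IZ$ with $m_i\ge0$. The group $D=\bigoplus_i\IQ/m_i\IZ$ is divisible, so the inclusion $C\subset D$ extends to a homomorphism $A\to D$. Compose it with the map $D\to C$ that takes the integer part of each coordinate. The latter map is $C$-equivariant. It is bornologous because every element of $D$ has finite support.
\end{proof}

\begin{proposition}\label{p:cyc}
For every abelian group $A$ of rank $r=r_0(A)$ there are cardinals $\kappa_p$ such that $A\approx\IZ^{(r)}\oplus\bigoplus_p\IZ_p^{(\kappa_p)}$ and $\tau_p(A)=\max\{\kappa_p,r,\aleph_0\}$ for all primes $p$.
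\end{proposition}

\begin{proof}
Let $A_0=0$, and let $A_1$ be a free abelian subgroup with $A/A_1$ torsion. Take a sequence $p_2,p_3,\dots$ of primes in which every prime occurs infinitely often, and put $A_n=\{x\in A:p_nx\in A_{n-1}\}$. Then $A=\bigcup_n A_n$, and $A_n/A_{n-1}$ is a vector space over $\IZ_{p_n}$ for $n\ge2$. Lemma~\ref{l:retr}, applied to $A_n/A_{n-1}\subset A/A_{n-1}$, gives a full coordinate $A\to A_n/A_{n-1}$ for $(A_{n-1},A_n)$. By Lemma~\ref{l:fact}, $A\approx\bigoplus_nA_n/A_{n-1}$. This group has the required form, with $\kappa_p=\sum_{p_n=p}\dim(A_n/A_{n-1})$.

We have $\max\{\kappa_p,\aleph_0\}=\max\{|T_p(A/A_1)|,\aleph_0\}$. The torsion subgroup of $A$ embeds into $A/A_1$ with cokernel of cardinality at most $\max\{r,\aleph_0\}$. This gives the formula for $\tau_p(A)$.
\end{proof}

The invariance of $\tau_p$ comes from the familiar device of closing off under countably many operations, used in a related setting in \cite{PS}.

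\begin{lemma}\label{l:close}
Let $A\sim B$ be abelian groups and let $\lambda$ be an infinite cardinal. Any subsets $X\subset A$, $Y\subset B$ of cardinality at most $\lambda$ lie in subgroups $A'\subset A$, $B'\subset B$ of cardinality at most $\lambda$ such that $A'\sim B'$ and $A/A'\approx B/B'$.
\end{lemma}

\begin{proof}
Let $f:A\to B$ and $g:B\to A$ witness the equivalence. Let $A^0$ be generated by $X$, $g(0)$ and the finitely many elements $g(f(x))-x$. Define $B^0$ symmetrically. Let $B^{n+1}$ be generated by $B^n$ and all elements $f(x+a)-f(x)$ with $x\in A$, $a\in A^n$, and define $A^{n+1}$ symmetrically. The groups $A'=\bigcup_n A^n$ and $B'=\bigcup_n B^n$ have cardinality at most $\lambda$. The maps $f,g$ restrict to coarse equivalences between them, and induce mutually inverse bornologous maps between $A/A'$ and $B/B'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
\emph{Sufficiency.} Let $r=r_0(A)$. If $A$ is finitely generated, then $A\sim\IZ^r$. So it is enough to show that otherwise
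\begin{equation}\label{e:model}
A\sim\IZ^{(r)}\oplus\bigoplus_p\IZ_p^{(\tau_p(A))}.
\end{equation}
We may assume that $A=\IZ^{(r)}\oplus C$, where $C=\bigoplus_p\IZ_p^{(\kappa_p)}$ is as in Proposition~\ref{p:cyc}.

Division with remainder is a bijective coarse equivalence $\IZ\to\IZ\oplus\IZ_p$ preserving zero, and any direct sum of such maps is again one. If $r$ is infinite, this gives $\IZ^{(r)}\approx\IZ^{(r)}\oplus\bigoplus_p\IZ_p^{(r)}$, and \eqref{e:model} follows. If $r$ is finite, then $C$ is infinite and has a countably infinite direct summand $C'$. By \cite[Theorem 1]{BHZ}, $C'\sim C'\oplus\bigoplus_p\IZ_p^{(\aleph_0)}$, and \eqref{e:model} follows again.

\emph{Necessity.} Let $A\sim B$. Then (3) holds. Fix a free abelian subgroup $A_1\subset A$ with $A/A_1$ torsion. Apply Lemma~\ref{l:close} with $X=A_1$ and $\lambda=\max\{r_0(A),\aleph_0\}$. Every bornologous map from $\IZ$ to a torsion abelian group has finite image. Since $A/A'$ is torsion and $A/A'\approx B/B'$, the group $B/B'$ is torsion. Hence $r_0(B)=r_0(B')\le\lambda$. By symmetry $r_0(A)=r_0(B)$ if one of these ranks is uncountable. Otherwise $A',B'$ are countable, and $r_0(A)=r_0(A')=r_0(B')=r_0(B)$ by \cite[Theorem 1]{BHZ}.

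Now fix a prime $p$, and apply Lemma~\ref{l:close} with $\lambda=\tau_p(A)$ and
$$X=\{x\in A:p^nx\in A_1\text{ for some }n\}.$$
Here $|X|\le\lambda$, because $X/T_p(A)$ embeds into $A\otimes\IQ$. The group $A/A'$ is torsion and has no element of order $p$. Let $\bar g:B/B'\to A/A'$ be a bornologous bijection, and suppose that $B/B'$ has a subgroup $P$ of order $p$. The differences $\bar g(y+c)-\bar g(y)$, $c\in P$, generate a finite subgroup $E$ of $A/A'$. The set $\bar g^{-1}(E)$ is a union of cosets of $P$, so $p$ divides $|E|$, a contradiction. Therefore $T_p(B)\subset B'$ and $\tau_p(B)\le\tau_p(A)$. The opposite inequality follows by symmetry.
\end{proof}

\section{Lie algebras of locally nilpotent-by-finite groups}\label{s3}

This section collects the algebra needed for Theorems~\ref{t2} and \ref{t3}.

Let $\Gamma$ be a finitely generated nilpotent-by-finite group, and let $N$ be a torsion-free nilpotent normal subgroup of finite index. The Malcev completion of $N$ has a finite-dimensional nilpotent Lie algebra $\Lie(\Gamma)$ over $\IQ$, which does not depend on $N$. For $g\in\Gamma$ put $\log g=\frac1m\log g^m$, where $m\in\IN$ and $g^m\in N$. Homomorphisms of groups induce homomorphisms of Lie algebras commuting with $\log$, and inclusions induce inclusions. In particular conjugation induces an action $\Ad$ of $\Gamma$ on $\Lie(\Gamma)$. We need three standard properties of the Malcev correspondence (see \cite[Chapter 6]{Segal}) and two metric facts.
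\begin{itemize}
\item[(L1)] Each vector has a positive multiple in $\log N$. We have $\log g=\log h$ if and only if $g^m=h^m$ for some $m\in\IN$.
\item[(L2)] For subgroups $H,K$ of $\Gamma$, we have $\Lie(H)\subset\Lie(K)$ if and only if $H\cap K$ has finite index in $H$. For a subalgebra $\fh$, the set $\{g\in N:\log g\in\fh\}$ is a subgroup with Lie algebra $\fh$. If $H$ is normal, then $\Lie(\Gamma/H)=\Lie(\Gamma)/\Lie(H)$.
\item[(L3)] $\Ad(g)=\exp(\mathrm{ad}\log g)$ for $g\in N$. The algebra $\Lie(\Gamma)$ is abelian if and only if $\Gamma$ is abelian-by-finite.
\item[(L4)] There is an integer $D\ge\dim\Lie(\Gamma)$ such that $|B_r|\asymp r^D$ for $r\ge1$ \cite{Bass}.
\item[(L5)] If $\log g\in\gamma_w\Lie(\Gamma)\setminus\gamma_{w+1}\Lie(\Gamma)$, then $|g^t|\asymp|t|^{1/w}$ for $t\in\IZ$ \cite{Osin}. We call $w$ the \emph{weight} of $g$ in $\Gamma$.
\end{itemize}
By (L2) and (L3), an $\Ad(\Gamma)$-invariant subspace is an ideal and is the Lie algebra of a normal subgroup.

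In the rest of this section $G$ is a locally nilpotent-by-finite group, and $\Lie(G)$ is the union of the algebras $\Lie(\Gamma)$ over its finitely generated subgroups. ``Invariant'' means $\Ad(G)$-invariant. By (L2), a finitely generated subgroup $H$ is quasi-normal if and only if $\Lie(H)$ is invariant.

\begin{lemma}\label{l:enl}
Let $\fk\subset\Lie(G)$ be a finite-dimensional invariant subspace, and let $H$ be a finitely generated subgroup with $\Lie(H)\subset\fk$. Then $H$ lies in a finitely generated quasi-normal subgroup $K$ with $\Lie(K)=\fk$.
\end{lemma}

\begin{proof}
Take a finitely generated $\Gamma\supset H$ with $\fk\subset\Lie(\Gamma)$, and a normal subgroup $M$ of $\Gamma$ with $\Lie(M)=\fk$. By (L2), $M$ has finite index in $K=HM$.
\end{proof}

\begin{lemma}\label{l:flag}
Let $\fh\subset\fk$ be finite-dimensional invariant subspaces of $\Lie(G)$. There are a normal subgroup $G^0$ of finite index in $G$ and $\Ad(G^0)$-invariant subspaces $\fh=\fh_0\subset\dots\subset\fh_r=\fk$ such that each $\fh_i/\fh_{i-1}$ is one-dimensional with trivial action of $G^0$. If $\Lie(G)$ is abelian, then $G$ acts on $\fk$ through a finite group.
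\end{lemma}

\begin{proof}
We use Burnside's trace argument. Let $W$ be a composition factor of the $\IQ G$-module $\fk/\fh$. By (L3), the eigenvalues of each $g\in G$ on $W$ are roots of unity, so its trace is an integer of absolute value at most $\dim W$. The image of $G$ spans a simple subalgebra of $\mathrm{End}(W)$, on which the trace form is non-degenerate. Choose a basis $g_1,\dots,g_n$ of this subalgebra in the image of $G$. The action of $g$ is determined by the traces of $gg_1,\dots,gg_n$, so the image of $G$ is finite. Let $G^0$ be the common kernel of the actions on all composition factors, and refine a composition series to a full flag.

Suppose that $\Lie(G)$ is abelian, and take $\fh=0$. Each element of $G^0$ acts on $\fk$ unipotently, and with finite order by (L3). Hence it acts trivially.
\end{proof}

\section{Groups that coarsely embed into abelian groups}\label{s4}

Here we find quasi-normal subgroups in every group that coarsely embeds into an abelian group.

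\begin{proposition}\label{p:nec}
If a countable group $G$ coarsely embeds into an abelian group, then $G$ is locally nilpotent-by-finite, and each finitely generated subgroup $H$ lies in a finitely generated quasi-normal subgroup of polynomial growth in $G$.
\end{proposition}

\begin{proof}
The image of the embedding lies in a countable abelian group $A$, and $A\oplus\IZ^{(\w)}\sim\IZ^{(\w)}$. So there is a coarse embedding $f:G\to\IZ^{(\w)}$. Since $H$ is finitely generated, there is $k\in\IN$ such that $f(xh)-f(x)\in\IZ^k$ for all $x\in G$, $h\in H$. Call a set $P\subset G$ \emph{flat} if
$$\{f(xg)-f(x):x\in G,\ g\in P\}$$
is covered by finitely many cosets of $\IZ^k$. Finite sets and $H$ are flat. Subsets, finite unions and finite products of flat sets are flat. In particular, all conjugates of $H$ are flat.

For a finite set $S\subset G$, the set $f(S^n)$ lies in a cube of side $O(n)$ in a fixed $\IZ^m$. The fibers of $f$ have bounded cardinality. Therefore
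\begin{equation}\label{e:flat}
|P\cap S^n|=O(n^k)\quad\text{for every flat set $P$ and every finite $S\subset G$.}
\end{equation}
In particular $H$ has polynomial growth, and is nilpotent-by-finite by Gromov's theorem \cite{Gromov}. As $H$ is arbitrary, $G$ is locally nilpotent-by-finite (this is the argument of \cite{BHZ}).

Let $\fk$ be the span of $\Ad(G)\Lie(H)$. It is spanned by logarithms of elements of conjugates of $H$. Take such elements $g_1,\dots,g_r$ with linearly independent logarithms. Replacing them by powers, we may assume that $M=\langle g_1,\dots,g_r\rangle$ is nilpotent. The set $P=\bigcup_i\langle g_i\rangle$ is flat, and $M=P^n$ for some $n$. The latter follows by induction on the nilpotency class $c$. Indeed, the last non-trivial term of the lower central series is central and generated by the finitely many commutators $[g_{i_1},\dots,g_{i_c}]$, and
$$[g_{i_1},g_{i_2},\dots,g_{i_c}]^t=[g_{i_1}^t,g_{i_2},\dots,g_{i_c}].$$
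Thus $M$ is flat, and \eqref{e:flat} and (L4) give $r\le\dim\Lie(M)\le k$.

Consequently $\fk$ is finite-dimensional, and we may take $r=\dim\fk$. Then $\fk\subset\Lie(M)$. Lemma~\ref{l:enl} gives a finitely generated quasi-normal subgroup $K\supset H$ with $\Lie(K)=\fk$. The subgroup $K\cap M$ has finite index in $K$, so $K$ is flat. By \eqref{e:flat}, it has polynomial growth in $G$.
\end{proof}

\section{Groups that are coarsely equivalent to abelian groups}\label{s5}

In this section we remove the undistortedness hypothesis from \cite[Theorem 3]{BHZ}. The tool is a theorem of Guichardet \cite{Gui}, which is property $H_T$ of nilpotent groups in the terminology of \cite{Shalom}: \emph{if a unitary representation of a finitely generated nilpotent group has no non-zero invariant vector, then each of its $1$-cocycles is a pointwise limit of coboundaries.} Combining it with Gromov's averaging trick, as in the next lemma, is an argument of Cornulier, Tessera and Valette \cite{CTV}.

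\begin{lemma}\label{l:sub}
Let $N$ be a finitely generated nilpotent group, and let $\varphi:N\to\IR^k$ be a Lipschitz map. For every $\e>0$ there is a constant $C$ such that
$$\inf_{x\in N}\|\varphi(xg)-\varphi(x)\|\le\e|g|+C\quad\text{for all }g\in[N,N].$$
\end{lemma}

\begin{proof}
A right-invariant mean on $N$ defines a semi-inner product on $\ell^\infty(N,\IC^k)$. Let $\mathcal H$ be the associated Hilbert space. The formula $(\pi(g)u)(x)=u(xg)$ defines a unitary representation on $\mathcal H$, and $b(g)(x)=\varphi(xg)-\varphi(x)$ defines a cocycle. The infimum in question is at most $\|b(g)\|$.

Write $b=b_0+b_1$, where $b_0$ takes values in the space of invariant vectors and $b_1$ in its orthogonal complement. Then $b_0$ is a homomorphism, so it vanishes on $[N,N]$. By Guichardet's theorem there is $v\in\mathcal H$ with $\|b_1(s)-(\pi(s)v-v)\|\le\e$ for all generators $s$. Hence $\|b_1(g)\|\le\e|g|+2\|v\|$ for all $g\in N$.
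\end{proof}

\begin{proposition}\label{p:ab}
Every countable group $G$ that is coarsely equivalent to an abelian group is locally abelian-by-finite.
\end{proposition}

\begin{proof}
Replacing $G$ by $G\times\IZ^{(\w)}$, we may assume that $G\sim\IZ^{(\w)}$. Let $f:G\to\IZ^{(\w)}$ and $g:\IZ^{(\w)}\to G$ witness this. Given a finitely generated subgroup $H\subset G$, choose $k$ with $f(xh)-f(x)\in\IZ^k$ for all $x\in G$, $h\in H$. Let $\varphi:G\to\IZ^k$ be the composition of $f$ with the coordinate projection.

Let $S$ be a finite symmetric set containing generators of $H$, all elements $x^{-1}g(f(x))$, and all elements $g(y)^{-1}g(y+e_i)$, where $e_1,\dots,e_k$ is the standard basis of $\IZ^k$. Put $\Gamma=\langle S\rangle$. Join $f(x)$ to $f(xh)$ by a lattice path and apply $g$. This gives
\begin{equation}\label{e:lin}
|h|_S\le k\|\varphi(xh)-\varphi(x)\|+2\quad\text{for all }x\in G,\ h\in H.
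\end{equation}
By Proposition~\ref{p:nec}, $\Gamma$ has a torsion-free nilpotent subgroup $N$ of finite index. Its word length is comparable to $|\cdot|_S$, and $\varphi|N$ is Lipschitz. Lemma~\ref{l:sub} with small $\e$, together with \eqref{e:lin}, shows that $H\cap[N,N]$ is finite, hence trivial. So $H\cap N$ is an abelian subgroup of finite index in $H$.
\end{proof}

\section{The proof of Theorem~\ref{t2}}\label{s6}

It remains to construct full coordinates. We obtain them by rounding an orbit map of an affine action.

\begin{proposition}\label{p:full}
Let $H\subset K$ be finitely generated quasi-normal subgroups of a locally abelian-by-finite group $G$, and let $r=\dim\Lie(K)-\dim\Lie(H)$. Then the pair $(H,K)$ has a full coordinate with values in $\IZ^r\oplus\IZ_m$ for some $m\in\IN$.
\end{proposition}

\begin{proof}
Put $W=\Lie(K)/\Lie(H)$, and let $\rho$ be the action of $G$ on $W$. If $\log g\in\Lie(K)$, denote its image in $W$ by $\ell(g)$. By Lemma~\ref{l:flag}, the kernel $G^0$ of the action on $\Lie(K)$ has finite index in $G$. Fix a $\rho(G)$-invariant norm on $W\otimes\IR$.

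\smallskip
\emph{Step 1: a homomorphism.} We claim that the natural linear map
$$\Lie(K)\to\Lie(G^0/[G^0,G^0])=(G^0/[G^0,G^0])\otimes\IQ$$
is injective. Suppose that $g\in K\cap G^0$ and $\log g$ is mapped to zero. After replacing $g$ by a power, $g\in[\Gamma,\Gamma]$ for a finitely generated $\Gamma\subset G^0$. Since $\Gamma$ fixes $\log g$, by (L1) we may pass to a further power and assume that $g$ is central in $\Gamma$. Let $M$ be an abelian subgroup of finite index in $\Gamma$. The transfer $\Gamma\to M$ kills $[\Gamma,\Gamma]$ and sends $g$ to $g^{[\Gamma:M]}$. So $g$ has finite order and $\log g=0$, which proves the claim.

A linear left inverse of this map yields a homomorphism $\phi:G^0\to W$ such that $\phi(g)=\ell(g)$ whenever $g\in G^0$ and $\log g\in\Lie(K)$.

\smallskip
\emph{Step 2: an affine action.} Choose $\beta:G\to W$ with $\beta(gx)=\phi(g)+\beta(x)$ for $g\in G^0$, $x\in G$. The vector
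$$c(t,x)=\rho(t)^{-1}\big(\beta(tx)-\beta(t)\big)$$
depends only on $x$ and the coset $G^0t$, and $c(t,xy)=c(t,x)+\rho(x)c(tx,y)$. Let $b(x)$ be the average of $c(t,x)$ over these cosets. Then $b(xy)=b(x)+\rho(x)b(y)$, so $x\cdot v=\rho(x)v+b(x)$ is an affine action of $G$ on $W$.

For $k\in K_0=K\cap G^0$ we have $c(t,k)=\rho(t)^{-1}\phi(tkt^{-1})=\ell(k)$. Thus $K_0$ acts by the translations $\ell(k)$, which form a lattice $L_0$ in $W$. The subgroup $H\cap K_0$ acts trivially. So $H$ acts through a finite group and fixes a point $v_0\in W$. The stabilizer of $v_0$ in $K$ has Lie algebra $\Lie(H)$, and therefore contains $H$ with finite index.

Define $u:G/H\to W$ by $u(xH)=x\cdot v_0$. Then
\begin{equation}\label{e:u}
\|u(xgH)-u(xH)\|=\|u(gH)-v_0\|\quad\text{for all }x,g\in G.
\end{equation}
The set $u(K/H)$ is a finite union of cosets of the $\rho(G)$-invariant lattice $L=\bigcap_x\rho(x)L_0\cong\IZ^r$. All its points have the same finite number of preimages in $K/H$. Hence for some $m$ there is a bijection $(\psi,\chi):K/H\to L\oplus\IZ_m$ such that $\psi-u$ is bounded on $K/H$.

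\smallskip
\emph{Step 3: rounding.} In each left coset $C$ of $K$ choose a point $x_C$, and let $l_C$ be a point of $L$ nearest to $b(x_C)$. Put
$$F(x_Ck)=\big(l_C+\rho(x_C)\psi(kH),\ \chi(kH)\big)\in L\oplus\IZ_m,\qquad k\in K.$$
This map is constant on left cosets of $H$, and induces a bijection of each $C/H$ onto $L\oplus\IZ_m$. Its first component is at uniformly bounded distance from $u(x_CkH)=b(x_C)+\rho(x_C)u(kH)$. Bounded subsets of $L$ are finite, so \eqref{e:u} shows that $F$ is bornologous. Bounded subsets of $W$ have finite preimages under $u$ in $K/H$, so \eqref{e:u} also gives (C3). Thus $F-F(1)$ is a full coordinate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
The implication $(2)\Ra(1)$ is trivial, and $(1)\Ra(3)$ follows from Propositions~\ref{p:nec} and \ref{p:ab}.

$(3)\Ra(2)$. Write $G$ as the union of a chain $\{1\}=G_0\subset G_1\subset\cdots$ of finitely generated abelian-by-finite quasi-normal subgroups. Proposition~\ref{p:full} and Lemma~\ref{l:fact} give
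\begin{equation}\label{e:sum}
G\approx\bigoplus_n(\IZ^{r_n}\oplus\IZ_{m_n}),\qquad \sum_nr_n=\dim\Lie(G)=r_0(G).
\end{equation}

$(3)\Leftrightarrow(4)$. Let $G$ be locally abelian-by-finite. By (L1), $\bigcup_nC(g^n)$ is the stabilizer of $\log g$. So (4) says that all orbits in $\Lie(G)$ are finite. This follows from (3) by Lemma~\ref{l:flag}, and implies (3) by Lemma~\ref{l:enl}.
\end{proof}

Corollary~\ref{c1} follows from Theorem~\ref{t2}, formula \eqref{e:sum} and Theorem~\ref{t1}.

\section{Detecting a central direction}\label{s7}

To embed $G$ we must detect the powers of an element by a map into $\IR^k$ that is Lipschitz along every finitely generated subgroup. These subgroups may have unbounded dimension, while $k$ has to stay fixed. The following lemma treats one scale with only two coordinates; the dimension of the group affects only the constant $c$.

\begin{lemma}\label{l:saw}
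Let $z$ be a central element of infinite order and weight $w$ in a finitely generated nilpotent-by-finite group $\Gamma$. There is $c>0$ such that for every $T\ge1$ there is a $T^{-1/w}$-Lipschitz map $\phi:\Gamma\to[0,1]^2$ with
$$\|\phi(gz^t)-\phi(g)\|\ge ct/T\quad\text{for all $g\in\Gamma$ and all integers }0\le t\le cT.$$
\end{lemma}

\begin{proof}
Let $r=T^{1/w}$ and $Z=\langle z\rangle$. Multiplication by $z$ is an isometry of $\Gamma$. Give $\Gamma/Z$ the quotient word metric. Choose $X\subset\Gamma$ projecting bijectively onto a maximal subset of $\Gamma/Z$ with mutual distances greater than $r$. By (L4), any ball of radius $8r$ in $\Gamma/Z$ contains at most $D$ points of this subset, where $D$ does not depend on $r$. Put
$$R=2D\,|Z\cap B_{16r}|+1.$$
By (L5), $R=O(T)$.

Enumerate the pairs $(x,i)\in X\times\{1,2\}$. Choose points $y_{x,i}\in xZ$ one after another so that the sets $y_{x,i}\langle z^R\rangle$ are at mutual distances greater than $8r$. To see that this is possible, note that at most $2D$ earlier points $y$ lie within $8r$ of $xZ$. For each of them, at most $|Z\cap B_{16r}|$ integers $t$ satisfy $d(xz^t,y)\le8r$. So fewer than $R$ residues modulo $R$ are forbidden.

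Let $Y_i=\bigcup_{x\in X}y_{x,i}\langle z^R\rangle$. Then $d(Y_1,Y_2)>8r$. By the maximality of $X$, for each $g\in\Gamma$ and $i\in\{1,2\}$ there is an integer $0\le s<R$ with $d(gz^{-s},Y_i)\le r$. Hence the functions
$$\phi_i(g)=\min_{s=0,1,2,\dots}\big(d(gz^{-s},Y_i)+sr/R\big)$$
take values in $[0,2r]$. They are $1$-Lipschitz and satisfy
\begin{equation}\label{e:rec}
\phi_i(gz)=\min\{d(gz,Y_i),\ \phi_i(g)+r/R\}.
\end{equation}

Given $g$, choose $i$ with $d(g,Y_i)>4r$. If $c$ is small and $0\le s\le cT$, then $|z^s|\le2r$ by (L5), and so $d(gz^s,Y_i)>2r\ge\phi_i(gz^s)$. Now \eqref{e:rec} gives $\phi_i(gz^t)=\phi_i(g)+tr/R$ for $0\le t\le cT$. After decreasing $c$, the map $\phi=(\phi_1,\phi_2)/2r$ is as required.
\end{proof}

For a map $F:G\to\IR^k$ on a group $G$ put
$$F^+(g)=\sup_{x\in G}\|F(xg)-F(x)\|,\qquad F^-(g)=\inf_{x\in G}\|F(xg)-F(x)\|.$$
Both functions are invariant under inversion, $F^+(ab)\le F^+(a)+F^+(b)$, and
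\begin{equation}\label{e:pm}
F^-(a)\le F^-(ab)+F^+(b),\qquad F^-(b)\le F^-(ab)+F^+(a).
\end{equation}

We now add up different scales, distributing them cyclically among finitely many blocks of coordinates, as in Assouad's embedding theorem \cite{Assouad}. Our scales grow doubly exponentially. This absorbs the constants of Lemma~\ref{l:saw} and allows the group $\Gamma$ to grow with the scale.

\begin{lemma}\label{l:dir}
Let $H$ be a finitely generated quasi-normal subgroup of a countable locally nilpotent-by-finite group $G$, and let $z\in G$. Assume that $G$ fixes the image of $\log z$ in $\Lie(G)/\Lie(H)$, and that $\log z\notin\Lie(H)+\gamma_{d+1}\Lie(G)$ for some $d\in\IN$. Then there is a map $F:G\to\IR^k$, for some $k$, such that $F^+$ is finite on $G$ and bounded on $H$, and $F^-(z^t)\to\infty$ as $|t|\to\infty$.
\end{lemma}

\begin{proof}
Write $G$ as an increasing union of finite symmetric sets $S_n$ with $z\in S_1$ and $H\subset\langle S_1\rangle$. Let $\Gamma_n$ be the quotient of $\langle S_n\rangle$ by a normal subgroup with Lie algebra $\Lie(H)$. The image of $H$ in $\Gamma_n$ is finite. By (L1) and the assumptions, the image of some positive power $z^{q_n}$ is central of infinite order and has weight at most $d$.

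Apply Lemma~\ref{l:saw} to this image. Pull the resulting map back to $\langle S_n\rangle$, and copy it to the other left cosets of $\langle S_n\rangle$ by left translations. We obtain constants $C_n\ge1$ and, for all $T\ge1$, maps $\phi_{n,T}:G\to[0,1]^2$ with
\begin{align*}
\phi_{n,T}^+(g)&\le C_nT^{-1/d}&&\text{for }g\in S_n\cup H,\\
\phi_{n,T}^-(z^t)&\ge \frac{t}{C_nT}-C_nT^{-1/d}&&\text{for }0\le t\le T/C_n.
\end{align*}
The error term in the second line accounts for the remainder of $t$ modulo $q_n$.

Put $\e=1/(10d)$, $\theta=(1-\e)/(1-2\e)>1$ and $T_j=2^{\theta^j}$. We consider only $j\in\IN$ so large that $C_1\le T_j^\e$. Let $n(j)$ be the largest $n\le j$ with $C_n\le T_j^\e$; then $n(j)\to\infty$. The maps $\Phi_j=T_j^{5\e}\phi_{n(j),T_j}$ satisfy
\begin{align}
\Phi_j^+(g)&\le T_j^{5\e}&&\text{for }g\in G,\label{e:a}\\
\Phi_j^+(g)&\le T_j^{-4\e}&&\text{for }g\in S_{n(j)}\cup H,\label{e:b}\\
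\Phi_j^-(z^t)&\ge T_j^{2\e}-1&&\text{for }t\in I_j=[T_j^{1-2\e},T_j^{1-\e}].\label{e:c}
\end{align}
By the choice of $\theta$, the intervals $I_j$ cover a half-line.

Choose $M\in\IN$ with $\theta^M\ge1/\e$, so that $T_j\le T_{j+M}^\e$. Define $F:G\to(\IR^2)^M$ by letting its component number $a\in\IZ_M$ be
$$\sum_{j\equiv a\ (\mathrm{mod}\ M)}\big(\Phi_j-\Phi_j(1)\big).$$
By \eqref{e:a} and \eqref{e:b}, the sum $\sum_j\Phi_j^+(g)$ is finite for every $g\in G$ and is bounded on $H$. Hence $F$ is well defined and $F^+$ has the required properties.

Let $t\in I_j$, and consider the component containing $\Phi_j$. For $i\le j-M$, inequality \eqref{e:a} gives $\Phi_i^+(z^t)\le T_j^{5\e^2}\le T_j^\e$. For $i\ge j+M$, inequality \eqref{e:b} gives $\Phi_i^+(z^t)\le tT_i^{-4\e}\le T_i^{-3\e}$. Together with \eqref{e:c} this yields
$$F^-(z^t)\ge T_j^{2\e}-1-jT_j^\e-\sum_iT_i^{-3\e},$$
and the right-hand side tends to infinity with $j$.
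\end{proof}

\section{The proof of Theorem~\ref{t3}}\label{s8}

We apply Lemma~\ref{l:dir} along a flag to obtain coordinates.

\begin{proposition}\label{p:coord}
Let $G$ be a countable locally nilpotent-by-finite group with $\bigcap_i\gamma_i\Lie(G)=0$. Then every pair $H\subset K$ of finitely generated quasi-normal subgroups has a coordinate with values in $\IZ^k$ for some $k$.
\end{proposition}

\begin{proof}
Since $\Lie(K)$ is finite-dimensional, $\Lie(K)\cap\gamma_{d+1}\Lie(G)=0$ for some $d$. Let $G^0$ and $\Lie(H)=\fh_0\subset\dots\subset\fh_r=\Lie(K)$ be given by Lemma~\ref{l:flag}. Let $K_0\subset K\cap G^0$ be a torsion-free nilpotent subgroup of finite index in $K$, and put $H_i=\{g\in K_0:\log g\in\fh_i\}$. Then $H_0$ is commensurable with $H$, $H_r=K_0$, and each $H_i/H_{i-1}$ is infinite cyclic. Write $H_i=\langle z_i\rangle H_{i-1}$.

We have $\log z_i\notin\fh_{i-1}+\gamma_{d+1}\Lie(G)$ by the choice of $d$. So Lemma~\ref{l:dir} applies to $G^0$, $H_{i-1}$ and $z_i$, and gives a map $F_i$ on $G^0$. Let $F=(F_1,\dots,F_r)$. Then $F^+$ is finite on $G^0$ and bounded on $H_0$. We claim that
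\begin{itemize}
\item[$(*)$] for every $R$, the set $\{g\in H_i:F^-(g)\le R\}$ is covered by finitely many left cosets of $H_0$.
\end{itemize}
This is clear for $i=0$. Let $g=z_i^th$ with $h\in H_{i-1}$ and $F^-(g)\le R$. By \eqref{e:pm}, $F_i^-(z_i^t)\le R+\sup_{H_{i-1}}F_i^+$, which leaves finitely many possibilities for $t$. Moreover $F^-(h)\le R+F^+(z_i^t)$, so $(*)$ follows by induction on $i$.

Next we extend $F$ to $G$. Take a finite set $\Theta$ of representatives of the cosets of $G^0$, and put $\tilde F(g\tau)=F(g)$ for $g\in G^0$, $\tau\in\Theta$. For $x=g\tau$ and $s\in G$ we have
$$\tilde F(xs)-\tilde F(x)=F(gs')-F(g),\quad\text{where }s'\in\Theta s\Theta^{-1}\cap G^0.$$
Thus $\tilde F^+$ is finite on $G$. By quasi-normality there is a finite set $E\subset G^0$ such that
$$\Theta H\Theta^{-1}\cap G^0\subset EH_0\quad\text{and}\quad\Theta K\Theta^{-1}\cap G^0\subset EK_0.$$
The first inclusion shows that $\tilde F^+$ is bounded on $H$. Now let $s\in K$ and $\|\tilde F(xs)-\tilde F(x)\|\le R$ for some $x$. The second inclusion, \eqref{e:pm} and $(*)$ give $s'\in E'H_0$ for a finite set $E'$ depending only on $R$. Hence $s\in\Theta^{-1}E'H_0\Theta$, and this set is covered by finitely many left cosets of $H$.

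Finally, choose a section $\sigma:G/H\to G$, and let $F'(x)$ be the coordinatewise integer part of $\tilde F(\sigma(xH))$. The map $F'$ is at bounded distance from $\tilde F$, so it satisfies (C1) and (C3). By (C3) with $D=\{0\}$, there is $m$ such that on each set $xK/H$ it takes every value at most $m$ times. Append a function $G/H\to\{1,\dots,m\}$ that distinguishes the points of each $xK/H$ having equal values. The resulting map also satisfies (C2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
The implication $(1)\Ra(2)$ is Proposition~\ref{p:nec}.

$(2)\Ra(3)$. The group $G$ is locally nilpotent-by-finite by Gromov's theorem. The Lie algebras of its finitely generated quasi-normal subgroups are invariant and cover $\Lie(G)$. Let $g$ have infinite order and lie in a subgroup of polynomial growth in $G$ with exponent $d$. If $\log g\in\gamma_w\Lie(G)$, then $g$ has weight at least $w$ in some finitely generated subgroup $\langle S\rangle$, where $1\in S=S^{-1}$. By (L5), $|\langle g\rangle\cap S^n|\ge cn^w$ for some $c>0$, whence $w\le d$. By (L1) this proves $\bigcap_i\gamma_i\Lie(G)=0$.

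$(3)\Ra(1)$. By Lemma~\ref{l:enl}, $G$ is the union of a chain $\{1\}=G_0\subset G_1\subset\cdots$ of finitely generated quasi-normal subgroups. Apply Proposition~\ref{p:coord} and Lemma~\ref{l:fact}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c2}]
Only the ``if'' parts need proof. Let $G$ be locally nilpotent-by-finite. The asymptotic dimension of a finitely generated subgroup $\Gamma$ equals its Hirsch length $\dim\Lie(\Gamma)$ \cite{DS}, and does not exceed that of $G$. So $\Lie(G)$ is finite-dimensional and nilpotent, and condition (3) of Theorem~\ref{t3} holds. If $G$ is locally abelian-by-finite, then Lemma~\ref{l:enl} gives condition (3) of Theorem~\ref{t2}.
\end{proof}

\section{Examples and some open problems}\label{s9}

We begin with examples on both sides of the two criteria.

\begin{example}\label{x1}
Let $\zeta_n=e^{2\pi i/n}$ and $G=\big(\bigoplus_n\IZ[\zeta_n]\big)\rtimes\langle t\rangle$, where $t$ has infinite order and acts on the $n$-th summand as multiplication by $\zeta_n$. The subgroups $\big(\bigoplus_{n\le m}\IZ[\zeta_n]\big)\rtimes\langle t\rangle$ are finitely generated, abelian-by-finite and quasi-normal, because each element of $G$ commutes with a positive power of $t$. So $G\sim\IZ^{(\w)}$, although no subgroup of finite index in $G$ is locally finite-by-abelian.
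\end{example}

\begin{example}\label{x2}
Let $S_\infty$ be the group of finitary permutations of $\w$. The group $\IZ\wr S_\infty=\IZ^{(\w)}\rtimes S_\infty$ is locally abelian-by-finite. Its Lie algebra $\IQ^{(\w)}$ is spanned by a single orbit, so the group does not coarsely embed into an abelian group.

Neither does the unitriangular group $UT_\infty(\IZ)=\bigcup_nUT_n(\IZ)$, since the ideal generated by the matrix unit $e_{12}$ contains all $e_{1j}$, $j\ge2$. This group is undistorted in the sense of \cite{BHZ}, as $UT_n(\IZ)$ is a retract of $UT_{n+1}(\IZ)$.
\end{example}

\begin{example}\label{x3}
Consider the Heisenberg group with generators $x_i,y_i$ ($i\in\IN$) and $z$, where $[x_i,y_i]=z$ and all other pairs of generators commute. Every subspace of its Lie algebra containing $\log z$ is invariant, so it coarsely embeds into an abelian group. The free nilpotent group of class two on $x_1,x_2,\dots$ does not, since the orbit of $\log x_1$ spans an infinite-dimensional space.
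\end{example}

\begin{example}\label{x4}
The group $\bigoplus_{n\ge3}UT_n(\IZ)$ satisfies condition (3) of Theorem~\ref{t3}. Consider the quotient in which the generators of the centers of all summands are identified to one element $z$. There $\log z$ is non-zero and lies in every term of the lower central series. So this quotient does not coarsely embed into an abelian group.
\end{example}

As in \cite{BHZ}, let $\A_b$, $\A_c$ and $\A_e$ be the classes of countable groups that, respectively, are bijectively coarsely equivalent to, are coarsely equivalent to, and coarsely embed into abelian groups. Example~\ref{x2} answers the questions of \cite{BHZ} about $\IZ\wr S_\infty$ and $UT_\infty(\IZ)$. The remaining ones are answered as follows.

\begin{proposition}
\begin{enumerate}
\item $\A_b=\A_c$, and every group in this class is locally abelian-by-finite.
\item This class is closed under subgroups and quotients, while $\A_e$ is not closed under quotients.
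\item There is a countable locally abelian-by-finite group outside $\A_e$. In particular, membership in $\A_b$, $\A_c$ or $\A_e$ is not determined by the finitely generated subgroups.
\end{enumerate}
\end{proposition}

\begin{proof}
The first item is contained in Theorem~\ref{t2}. Condition (3) of that theorem passes to subgroups and quotients, which together with Example~\ref{x4} proves the second item. The third is Example~\ref{x2}.
\end{proof}

Theorems~\ref{t2} and \ref{t3} concern countable groups only, and they do not compare two groups lying outside $\A_c$. We leave the corresponding questions open.

\begin{problem}
Which uncountable groups are coarsely equivalent to abelian groups?
\end{problem}

\begin{problem}
Find complete coarse invariants for the countable locally abelian-by-finite groups $G$ that have an infinite orbit in $\Lie(G)$.
\end{problem}

\end{document}
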